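\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{setti}[propo]{Setting}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\fie}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cop}{^{\mathrm{cop}}}
\newcommand{\ot}{\otimes}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Wg}{\mathcal{W}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\QT}{\mathbb{T}}
\newcommand{\ep}{\epsilon}

\title[Exact Coxeter relations for Lusztig isomorphisms]
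{Exact Coxeter relations for Lusztig isomorphisms of Drinfel'd doubles of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig isomorphisms between Drinfel'd doubles of Nichols algebras of diagonal type are known to satisfy the Coxeter relations up to a rescaling of the generators. Here the relations are proven for Nichols algebras of semisimple Yetter-Drinfel'd modules which need not be of diagonal type, and the rescaling is removed. Over any field, the isomorphisms can be chosen such that the relations hold exactly on the simply connected cover of the Weyl groupoid. On the Weyl groupoid of a bicharacter itself, an explicit normalization by square roots gives the relations up to signs. The signs cannot always be removed, not even for complex multiparameter quantum groups of type $D_4$. Exact relations on the Weyl groupoid are attainable for all bicharacters if and only if the base field is perfect of characteristic $2$.
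\end{abstract}

\maketitle

\section{Historical remarks}

Lusztig's automorphisms of a quantized enveloping algebra satisfy the braid relations \cite[Ch.\,39]{Lu}. Heckenberger \cite{H} extended their construction to the Drinfel'd double $U(\chi)$ of the Nichols algebra of any bicharacter $\chi$ on $\ndZ^I$ whose iterated reflections are all defined. He obtained isomorphisms $T_p:U(\chi)\to U(r_p(\chi))$ \cite[Thm.\,6.11]{H} and proved in \cite[Thm.\,6.19]{H} that
\begin{equation}\label{eq:old}
 \underbrace{T_iT_jT_i\cdots}_{m_{ij}}=\underbrace{T_jT_iT_j\cdots}_{m_{ij}}\,\varphi_a ,
\end{equation}
where $\varphi_a$ rescales the generators by undetermined constants. The factor $\varphi_a$ is named as a drawback in \cite[Sect.\,2]{H}. Because of it, Eq.~\eqref{eq:old} does not define an action of a braid groupoid.

Exact relations were found for particular families, for example for the quantum affine superalgebra of type $D^{(1)}(2,1;x)$ \cite{HSTY} and in super type $A$, see \cite{SZ} and the references there. The closest result is due to Finkelberg, Travkin, Wan, and Yang \cite[Thm.\,B]{FTWY}. For the basic classical Lie superalgebras they normalize Heckenberger's maps, indexed by ordered simple systems, such that the relations hold exactly and certain integral forms are preserved. In their proof the defects are signs, which are then determined in the classical limit. A general bicharacter has no such limit.

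Beyond diagonal type, reflections of Nichols algebras were constructed by Andruskiewitsch, Heckenberger, and Schneider \cite{AHS}, and recently in braided categories by Li \cite{Li}. A reflection induces an equivalence of categories of Yetter-Drinfel'd modules \cite{HS1}, \cite{BLS} and an isomorphism of doubles, see \cite[Sect.\,3.4]{Le}. Root vectors were obtained without doubles in \cite{HS2}. To our knowledge, Coxeter relations for isomorphisms of doubles have not been proven in this generality, not even up to rescaling.

\section{On the structure of this paper}

Sect.~\ref{sec:prelim} introduces the doubles. The setting covers all bicharacters, and all semisimple finite-dimensional Yetter-Drinfel'd modules over finite-dimensional Hopf algebras. Lusztig isomorphisms are constructed in Thm.~\ref{th:Liso}, which should be regarded as an explicit form of the reflection theory cited above. The main results are the following. They assume that all iterated reflections exist, but not that the root system is finite.
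\begin{itemize}
\item Thm.~\ref{th:Cox}: The Coxeter relations hold up to an automorphism of the underlying modules, without the hypothesis of diagonal type. The proof does not use \cite[Thm.\,6.19]{H}.
\item Thm.~\ref{th:exact} and Cor.~\ref{co:diag}: On the simply connected cover of the Weyl groupoid, the Lusztig isomorphisms can be chosen such that the Coxeter relations hold exactly. The field is arbitrary.
\end{itemize}
For diagonal type one would like to avoid the cover, that is, to have constants depending only on the bicharacter and the reflection. In Sect.~\ref{sec:diag} this stronger statement is disproved, and the part of it which remains true is established.
\begin{itemize}
\item Thm.~\ref{th:signs}: After adjoining square roots, an explicit normalization reduces the constants in Eq.~\eqref{eq:old} to signs.
\item Prop.~\ref{pr:D4} and Thm.~\ref{th:field}: The signs cannot be removed in general. The stronger statement holds over $\fie$ precisely if $\fie$ is perfect of characteristic $2$.
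\end{itemize}
A criterion which decides the stronger statement for an individual bicharacter is not obtained, and integral forms are not considered.

Throughout, $\fie$ is a field, $I$ is a finite set, and $\Lambda=\ndZ^I$. Antipodes are denoted by $S$ and are bijective. The adjoint actions of a Hopf algebra and of its coopposite are
\[ \ad(a)u=a_{(1)}uS(a_{(2)}),\qquad \ad'(a)u=a_{(2)}uS^{-1}(a_{(1)}). \]

\section{Preliminaries}\label{sec:prelim}

\subsection{Drinfel'd doubles of bosonizations}

A skew-Hopf pairing of Hopf algebras $\cV^+$, $\cV^-$ is a bilinear form $\eta$ with $\eta(1,v)=\varepsilon(v)$, $\eta(u,1)=\varepsilon(u)$, and
\[ \eta(uu',v)=\eta(u',v_{(1)})\eta(u,v_{(2)}),\quad
 \eta(u,vv')=\eta(u_{(1)},v)\eta(u_{(2)},v'). \]
It satisfies $\eta(Su,v)=\eta(u,S^{-1}v)$. Its Drinfel'd double is the Hopf algebra $\cV^+\cV^-\cong\cV^+\ot\cV^-\cong\cV^-\ot\cV^+$ in which $\cV^\pm$ are Hopf subalgebras and
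\begin{equation}\label{eq:D}
 \eta(u_{(1)},v_{(1)})\,v_{(2)}u_{(2)}=u_{(1)}v_{(1)}\,\eta(u_{(2)},v_{(2)})
\end{equation}
for all $u\in\cV^+$, $v\in\cV^-$.

\begin{setti}
Let $H_0$, $H_0'$ be Hopf algebras with a non-degenerate skew-Hopf pairing $\eta$. For example, $H_0$ may be finite-dimensional and $H_0'=(H_0^*)\cop$. Let $H=H_0\ot\fie\Lambda$ and $H'=H_0'\ot\fie\Lambda$, and extend $\eta$ by the counits of $\fie\Lambda$. For $\mu\in\Lambda$ let $H_\mu=H_0\ot\mu$ and $H'_\mu=H'_0\ot\mu$. Let $A$ be the double of $H$ and $H'$.
\end{setti}

\begin{defin}
A \emph{tuple} is a family $M=(M_j)_{j\in I}$ of finite-dimensional irreducible Yetter-Drinfel'd modules over $H$ with the following properties. The group $\Lambda$ acts trivially, the matrix coefficients of the $H$-action have the form $\eta(\,\cdot\,,h')$ with $h'\in H'$, and there is a basis $(\beta_j)_{j\in I}$ of $\Lambda$ such that $x_{(-1)}\ot x_{(0)}\in H_{\beta_j}\ot M_j$ for all $x\in M_j$. The $\beta_j$ are the \emph{degrees} of $M$. Isomorphisms of tuples are defined entrywise.
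\end{defin}

Let $N_j$ be the dual space of $M_j$, and denote the duality by $\eta$. The formulas
\[ \eta(x,h'\cdot y)=\eta(x_{(-1)},h')\eta(x_{(0)},y),\quad
 \eta(h\cdot x,y)=\eta(x,y_{[0]})\eta(h,y_{[1]}) \]
define a left $H'$-action and a right coaction $y\mapsto y_{[0]}\ot y_{[1]}\in N_j\ot H'_{\beta_j}$. They make $N_j$ a Yetter-Drinfel'd module over $H'{}\cop$. Consider the Nichols algebras $U^+=\NA(\bigoplus M_j)$ and $U^-=\NA(\bigoplus N_j)$, and let
\[ \cV^+=U^+\#H,\qquad \cV^-=(U^-\#H'{}\cop)\cop . \]
It is standard that $\eta$ extends to a graded skew-Hopf pairing of $\cV^+$ and $\cV^-$ such that $\eta(uh,vh')=\eta(u,v)\eta(h,h')$ for $u\in U^+$, $v\in U^-$, and that it is non-degenerate on $U^+\times U^-$; see \cite[Sect.\,8]{RS}. The double is denoted by
\[ U=U(M)\cong U^+\ot A\ot U^-. \]
It is $\Lambda$-graded by $\deg A=0$, $\deg M_j=\beta_j$, $\deg N_j=-\beta_j$. For $x\in M_j$ and $y\in N_j$,
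\begin{gather}
 \Delta(x)=x\ot1+x_{(-1)}\ot x_{(0)},\quad \Delta(y)=1\ot y+y_{[0]}\ot y_{[1]},\notag\\
 S(x)=-S(x_{(-1)})x_{(0)},\quad S(y)=-y_{[0]}S(y_{[1]}),\quad y=-S(y_{[0]})y_{[1]}.
 \label{eq:antip}
\end{gather}
In particular $S^2(x)=\ad(Sx_{(-1)})x_{(0)}$, so $S^2(M_j)=M_j$. Likewise $S^2(N_j)=N_j$.

\begin{remar}\label{re:sym}
(i) Both copies of $\Lambda$ are central in $U(M)$. Setting their elements equal to $1$ gives the Drinfel'd double of $U^+\#H_0$. All isomorphisms in Sect.~\ref{sec:li} are the identity on $A$, and hence pass to this quotient.

(ii) The Hopf algebra $U\cop$ is the double of $(\cV^-)\cop$ and $(\cV^+)\cop$ for the transposed pairing. Thus the roles of $(M,H,\ad,S)$ and $(N,H',\ad',S^{-1})$ may be interchanged. The words ``by symmetry'' refer to this fact.
\end{remar}

Let $u\in U^+$, $v\in U^-$, $h\in H$, $h'\in H'$, and $a\in A$. Eq.~\eqref{eq:D} and the axioms of $\eta$ give
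\begin{gather}
 \ad(S^{-1}h')u=\eta(u_{(-1)},h')u_{(0)},\qquad
 \ad'(Sh)v=v_{[0]}\eta(h,v_{[1]}),\label{eq:act}\\
 \eta(\ad(a)u,v)=\eta(u,\ad'(Sa)v).\label{eq:inv}
\end{gather}
Hence $U^+$ is an $A$-module via $\ad$, and $U^-$ via $\ad'$. Both actions will be written with a dot. It follows that $U^\pm H_\mu=H_\mu U^\pm$ and $U^\pm H'_\mu=H'_\mu U^\pm$, and that
\begin{equation}\label{eq:dec}
 U=\bigoplus_{\nu\in\Lambda}\cV^+U^-H'_\nu=\bigoplus_{\nu\in\Lambda}\cV^-U^+H_\nu .
\end{equation}
By Eq.~\eqref{eq:act} and non-degeneracy, \emph{the coaction on a homogeneous element of $U^\pm$ is determined by its degree and the $A$-action}. In particular, $M_j$ and $N_j$ are irreducible $A$-modules, and $\Aut M=\prod_j\Aut_A(M_j)$.

The algebra $U$ is generated by $A$ and all $M_j$, $N_j$. It is defined by the relations of the two Nichols algebras together with
\begin{equation}\label{eq:R}
 \begin{gathered}
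 \ad(a)x=a\cdot x,\qquad \ad'(a)y=a\cdot y,\\
 [x,y]=\delta_{jk}\big(L(x,y)-K(x,y)\big)
 \end{gathered}
\end{equation}
for $a\in A$, $x\in M_j$, $y\in N_k$. Here $K(x,y)=x_{(-1)}\eta(x_{(0)},y)$ and $L(x,y)=\eta(x,y_{[0]})y_{[1]}$ are the unique elements of $H_{\beta_j}$ and $H'_{\beta_j}$, respectively, with
\begin{equation}\label{eq:KL}
 \eta(K(x,y),h')=\eta(x,h'\cdot y),\qquad \eta(h,L(x,y))=\eta(h\cdot x,y).
\end{equation}
An isomorphism $f$ of tuples induces a Hopf algebra isomorphism $U(f)$.

\begin{lemma}\label{le:rec}
Let $g:U(M)\to U(\tilde M)$ be an algebra isomorphism which is the identity on $A$. If $g(M_j)=\tilde M_j$ and $g(N_j)=\tilde N_j$ for all $j$, then $g=U(f)$ for an isomorphism $f:M\to\tilde M$.
\end{lemma}

\begin{proof}
The restrictions of $g$ are $A$-linear. By Eq.~\eqref{eq:R}, $g$ preserves $L-K$. Hence it preserves the degrees, the map $K$, the duality $\eta=\varepsilon\circ K$, and the coactions.
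\end{proof}

\subsection{Commutators and coinvariants}

Let $i\in I$, $x\in M_i$, $y\in N_i$, $u\in U^+$, and $v\in U^-$. By Eq.~\eqref{eq:D},
\begin{align}
 [u,y]&=\eta(u_{(1)},y_{[0]})y_{[1]}u_{(2)}-u_{(1)}\eta(u_{(2)},y)
 \in U^+H'_{\beta_i}\oplus U^+H_{\beta_i},\label{eq:C1}\\
 [x,v]&=\eta(x,v_{(1)})v_{(2)}-x_{(-1)}v_{(1)}\eta(x_{(0)},v_{(2)})
 \in U^-H'_{\beta_i}\oplus U^-H_{\beta_i}.\label{eq:C2}
\end{align}
In both formulas the first term is called the \emph{$L$-part} and the second the \emph{$K$-part}. Define
\begin{align*}
 C_i^+&=\{u\,|\,\text{the $K$-part of $[u,y]$ is zero for all $y\in N_i$}\},\\
 \bar C_i^+&=\{u\,|\,\text{the $L$-part of $[u,y]$ is zero for all $y\in N_i$}\}.
\end{align*}
Let $C_i^-,\bar C_i^-\subset U^-$ be the symmetric objects. Thus $v\in C_i^-$ means that the $L$-part of $[x,v]$ is zero for all $x\in M_i$.

The components of the braided coproduct of a Nichols algebra in bidegrees $(n-1,1)$ and $(1,n-1)$ are injective for $n\ge1$. Therefore $C_i^+$ and $\bar C_i^+$ are the right and the left coinvariants of $U^+$ with respect to the projection onto $\NA(M_i)$. For the same reason, an element of $U^+$ of non-zero degree which commutes with all $N_j$ is zero.

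Let $\cV_i^+=\NA(M_i)H$ and $\cV_i^-=\NA(N_i)H'$. We use the following standard facts on coinvariants and their symmetric versions, see \cite[Sect.\,3]{AHS} and \cite[Ch.\,13]{HS3}.
\begin{enumerate}
\item[(a)] $C_i^+$ is a graded subalgebra, $\Delta(C_i^+)\subset\cV^+\ot C_i^+$, and $C_i^+$ is stable under $\ad\cV_i^+$.
\item[(b)] Multiplication identifies $U^+$ with each of $C_i^+\ot\NA(M_i)$, $\NA(M_i)\ot C_i^+$, and $\NA(M_i)\ot\bar C_i^+$.
\item[(c)] $(C_i^+)_{\beta_j+n\beta_i}=(\ad M_i)^n(M_j)$ for $j\ne i$, $n\ge0$.
\end{enumerate}
One has $\eta(C_i^+,U^-N_i)=0$ by the definition of $C_i^+$, and $U^-=C_i^-\oplus U^-N_i$ by (b). Together with the symmetric statements this shows that
\begin{enumerate}
\item[(d)] $\eta$ is non-degenerate on $C_i^+\times C_i^-$.
\end{enumerate}

\subsection{Reflections}\label{ssec:refl}

A tuple $M$ is \emph{$i$-finite} if the numbers
\[ -c_{ij}=\max\{n\,|\,(\ad M_i)^n(M_j)\ne0\},\qquad j\ne i, \]
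exist. Its reflection $R_iM$ has the entries $(\ad M_i)^{-c_{ij}}(M_j)$ of degree $\beta_j'=\beta_j-c_{ij}\beta_i$ for $j\ne i$. The $i$-th entry is the dual of $M_i$, of degree $\beta_i'=-\beta_i$. We realize it as the $A$-module $N_i$. By Eq.~\eqref{eq:inv} this is the dual ${}^*M_i$, which is isomorphic to $M_i^*$.

\begin{theor}[{\cite[Thm.\,3.12]{AHS}}]\label{th:AHS}
Let $M$ be $i$-finite. Then the entries of $R_iM$ are irreducible, $R_iM$ is $i$-finite, and $R_iR_iM\cong M$. The Nichols algebra of $R_iM$ is isomorphic to $C_i^+\ot\NA(M_i^*)$ as a $\Lambda$-graded vector space.
\end{theor}

For a word $\kappa=(i_1,\dots,i_n)$ in $I$ let $M^\kappa=R_{i_n}\cdots R_{i_1}M$, with degrees $\beta_k^\kappa$, and let
\[ \gamma_r=\beta_{i_r}^{(i_1,\dots,i_{r-1})},\qquad 1\le r\le n. \]
One says that $M$ \emph{admits all reflections} if all $M^\kappa$ are defined. In this case the set $\cG(M)$ of their isomorphism classes, with the involutions $r_i$ induced by $R_i$, is a Cartan graph \cite[Thm.\,14.2.12]{HS3}. We need the following consequences, see \cite{HY} and \cite[Ch.\,9]{HS3}.

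The \emph{real roots} $\beta_k^\kappa$ are positive or negative with respect to the basis $(\beta_j)$. For $i\ne j$ let $m_{ij}$ be the number of real roots in $\ndN_0\beta_i+\ndN_0\beta_j$. It does not change under $R_i$ and $R_j$. Assume that $m=m_{ij}$ is finite, and let $\kappa$ be one of the two alternating words of length $m$ in $i,j$. Then
\begin{equation}\label{eq:rk2}
 \gamma_1,\dots,\gamma_m\in\ndN_0\beta_i+\ndN_0\beta_j,\qquad
 \gamma_1=\beta_{i_1},\quad \gamma_m=\beta_{i_2},
\end{equation}
and the degrees $\beta_k^\kappa$, $k\in I$, are the same for both words.

The class of a tuple determines its degrees. Hence the elements of $\cG(M)$ correspond to the morphisms with target $M$ in the Weyl groupoid formed over $H_0$. In this sense $\cG(M)$ is the \emph{simply connected cover} of that groupoid.

\section{Lusztig isomorphisms}\label{sec:li}

\subsection{Definition of Lusztig isomorphisms}

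Let $M$ be $i$-finite. Define subspaces of $U=U(M)$ by
\begin{gather*}
 M_i'=S(N_i),\qquad N_i'=S(M_i),\\
 M_j'=(C_i^+)_{\beta_j'},\qquad N_j'=(C_i^-)_{-\beta_j'}\quad(j\ne i),\\
 P^+=S(\NA(N_i))\,C_i^+,\qquad P^-=S(\NA(M_i))\,C_i^-.
\end{gather*}
Since $S^2$ preserves $M_i$ and $N_i$, these definitions are symmetric. The space $P^+$ plays the role of the smash product in \cite[Thm.\,3.12]{AHS}.

\begin{theor}\label{th:Liso}
There is a $\Lambda$-graded algebra isomorphism
\[ T_i:U(R_iM)\to U(M) \]
which is the identity on $A$, the inclusion on $(R_iM)_j$ for $j\ne i$, and the antipode on $(R_iM)_i=N_i$. For all $j\in I$ it maps the dual of $(R_iM)_j$ onto $N_j'$. Moreover,
\[ T_i\big(U^\pm(R_iM)\big)=P^\pm,\qquad T_i\big(\bar C_i^\pm(R_iM)\big)=C_i^\pm . \]
\end{theor}

\begin{proof}
\emph{Step 1. The spaces $M_j'$, $N_j'$ realize the entries of $R_iM$ and their duals.}
For $j\ne i$ this follows from (c), (d), and Eq.~\eqref{eq:inv}. Put $\eta'=\eta$ on $M_j'\times N_j'$. For $j=i$ put $\eta'(Sy,Sx)=\eta(x,y)$, where $x\in M_i$, $y\in N_i$. One has
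\[ \ad(a)S(y)=S(a\cdot y),\qquad \ad'(a)S(x)=S(S^{-2}a\cdot x). \]
Hence $S:N_i\to M_i'$ is $A$-linear, and $\eta'$ satisfies Eq.~\eqref{eq:inv}.

\emph{Step 2. These spaces satisfy the relations \eqref{eq:R} for $R_iM$.}
Only the commutators remain to be checked. Let $j,k\ne i$, $u\in M_j'$, and $v\in N_k'$. By (b), $C_i^+$ is zero in the degrees $n\beta_i$, $n>0$. Thus (a) gives
\begin{align*}
 \Delta(u)&\in u\ot1+\sum_{n}\cV_i^+\ot U^+_{\beta_j+n\beta_i},\\
 \Delta(v)&\in1\ot v+\sum_{n}U^-_{-\beta_k-n\beta_i}\ot\cV_i^-.
\end{align*}
Since $\eta$ is graded, Eq.~\eqref{eq:D} reduces to
\[ vu+\delta_{jk}\,\eta(u,v_{[0]})v_{[1]}=uv+\delta_{jk}\,u_{(-1)}\eta(u_{(0)},v). \]
This is the required relation. Next, for $x\in M_i$ and any $u\in U$, Eq.~\eqref{eq:antip} yields
\begin{equation}\label{eq:adS}
 [u,S(x)]=S(x_{(-1)})\,\ad(x_{(0)})u .
\end{equation}
Hence $[M_j',N_i']=0$ for $j\ne i$, and $[M_i',N_j']=0$ by symmetry. Finally, let $x\in M_i$, $y\in N_i$. Then $[Sy,Sx]=S(L(x,y))-S(K(x,y))$, and
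\begin{align*}
 \eta(SK(x,y),h')&=\eta(x,S^{-1}h'\cdot y)=\eta'(Sy,\ad'(h')Sx),\\
 \eta(h,SL(x,y))&=\eta(S^{-1}h\cdot x,y)=\eta'(\ad(h)Sy,Sx).
\end{align*}
By Eq.~\eqref{eq:KL} this is the relation for $j=k=i$.

\emph{Step 3. The spaces $P^\pm$ are subalgebras, and multiplication $P^+\ot A\ot P^-\to U$ is bijective.}
Let $u\in C_i^+$ and $b\in\cV_i^-$. Since $u$ is coinvariant, the right hand side of Eq.~\eqref{eq:D} for $u,b$ equals $ub$. Therefore
\[ \ad(S^{-1}b)u=\eta(u_{(1)},b)u_{(2)}\in C_i^+. \]
The subalgebra $S(\NA(N_i))$ is a left coideal of $\cV_i^-$. The identities $bu=(\ad(b_{(1)})u)b_{(2)}$ and $ub=b_{(2)}\ad(S^{-1}b_{(1)})u$ show that
\[ P^+=C_i^+S(\NA(N_i)), \]
so $P^+$ is a subalgebra. The same holds for $P^-$ by symmetry. Let $U_i=\NA(M_i)A\NA(N_i)$. By (b), $U\cong C_i^+\ot U_i\ot C_i^-$. Applying the antipode of the Hopf subalgebra $U_i$ gives $U_i\cong S(\NA(N_i))\ot A\ot S(\NA(M_i))$. This proves Step~3.

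\emph{Step 4. The Nichols relations.}
Let $\mathcal T$ be the tensor algebra of $\bigoplus M_j'$, and let $J$ be the kernel of the graded map $\mathcal T\to P^+$. We claim that any homogeneous $u\in J$ is zero in $U^+(R_iM)$. For $y\in N_k'$, the relations \eqref{eq:R} express $[u,y]$ by an element of $\mathcal T\ot A$ of smaller tensor degree. This expression is valid both in $U$ and in $U(R_iM)$. By Step~3 it lies in $J\ot A$. By induction, the image of $u$ in $U(R_iM)$ commutes with all such $y$, and hence is zero. It follows that
\[ \dim U^+(R_iM)_\mu\le\dim(\mathcal T/J)_\mu\le\dim P^+_\mu \]
for all $\mu$. The outer terms are equal by Thm.~\ref{th:AHS}. Thus $\mathcal T/J=U^+(R_iM)$, and this algebra is mapped isomorphically onto $P^+$. The negative parts are treated in the same way, their graded dimensions being those of the positive parts. Steps~2 and 3 now give the isomorphism $T_i$.

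\emph{Step 5. The coinvariants.}
By Eq.~\eqref{eq:adS} and (a), $[C_i^+,N_i']\subset HP^+$. So the $L$-parts of these commutators, taken in $U(R_iM)$, vanish. Hence $C_i^+\subset T_i(\bar C_i^+(R_iM))$. Both spaces have the same graded dimension by (b) and Step~4. The claim for $C_i^-$ follows by symmetry.
\end{proof}

The construction is natural: $U(f)T_i=T_iU(R_if)$ for any isomorphism $f$ of $i$-finite tuples, where $R_if$ is induced by $U(f)$.

\begin{lemma}\label{le:aut}
One has $T_i\,U(\Aut R_iM)\,T_i^{-1}=U(\Aut M)$.
\end{lemma}

\begin{proof}
Naturality gives the inclusion ``$\supset$''. Let $g$ belong to the left hand side. By Thm.~\ref{th:Liso}, $g$ preserves the grading and $C_i^\pm$. Hence it preserves $M_j$ and $N_j$ for $j\ne i$. Further, $g(Sy)=S(\psi y)$ for an $A$-linear, hence colinear, automorphism $\psi$ of $N_i$. The last formula in Eq.~\eqref{eq:antip} gives $g(y)=\psi(y)$. So $g(N_i)=N_i$, and $g(M_i)=M_i$ by symmetry. Now apply Lemma~\ref{le:rec}.
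\end{proof}

\subsection{Coxeter relations between Lusztig isomorphisms}

For the rest of this section let $M$ admit all reflections. For $\kappa=(i_1,\dots,i_n)$ let
\[ T_\kappa=T_{i_1}\cdots T_{i_n}:U(M^\kappa)\to U. \]
The images under $T_\kappa$ of the subspaces attached to $M^\kappa$ are denoted by $M_k[\kappa]$, $U^\pm[\kappa]$, $\cV^\pm[\kappa]$, and so on. If $\kappa$ is fixed, then $[r]$ refers to its initial subword of length $r$. Put
\[ X_r=M_{i_r}[r-1],\quad Y_r=N_{i_r}[r-1],\quad X_r'=M_{i_r}[r],\quad Y_r'=N_{i_r}[r]. \]
The degrees of these spaces are $\gamma_r$, $-\gamma_r$, $-\gamma_r$, and $\gamma_r$.

\begin{propo}\label{pr:pos}
Assume that $\gamma_r+\gamma_s\ne0$ for all $r,s$. Then
\[ X_s\subset U^+[r-1],\quad Y_s\subset U^-[r-1],\quad X_r'\subset U^+[s],\quad Y_r'\subset U^-[s] \]
for $1\le r\le s\le n$. Moreover, $U^+[s]\subset\cV^-U^+$ for $0\le s\le n$.
\end{propo}

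\begin{proof}
By Thm.~\ref{th:Liso}, $U^-[t]\subset\fie\langle Y_t'\rangle\,U^-[t-1]$, where the brackets denote the generated subalgebra. Also $Y_t'\subset HX_t$ by Eq.~\eqref{eq:antip}. Induction on $t$ gives the implication
\begin{equation}\label{eq:imp}
 X_{r+1},\dots,X_t\subset U^+[r]\quad\Longrightarrow\quad U^-[t]\subset\cV^+[r]\,U^-[r].
\end{equation}
The last claim of the proposition follows from the inclusions $Y_s\subset U^-$ and the symmetric version of \eqref{eq:imp}.

We prove the four inclusions by induction on $s-r$. They are trivial for $r=s$. Let $r<s$, $x\in X_s$, and $y\in Y_r'$. By the induction hypothesis and \eqref{eq:imp},
\[ x\in U^+[r],\qquad y\in U^-[s-1],\qquad U^-[s-1]\subset\cV^+[r]\,U^-[r]. \]
Consider the decomposition $U=\bigoplus_\nu\cV^+[r]\,U^-[r]\,H'_\nu$ from Eq.~\eqref{eq:dec}, and compute $[x,y]$ in two ways.
\begin{itemize}
\item Apply Eq.~\eqref{eq:C1} to the tuple at position $r$. The $K$-part lies in the summand $\nu=0$, and the $L$-part in the summand $\nu=-\gamma_r$.
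\item Apply Eq.~\eqref{eq:C2} to the tuple at position $s-1$. The $K$-part lies in the summand $\nu=0$, and the $L$-part in the summand $\nu=\gamma_s$.
\end{itemize}
Since $0$, $-\gamma_r$, $\gamma_s$ are pairwise different, both $L$-parts vanish. Thus, by Thm.~\ref{th:Liso},
\[ X_s\subset\bar C_{i_r}^+[r]=C_{i_r}^+[r-1]\subset U^+[r-1],\qquad
 Y_r'\subset C_{i_s}^-[s-1]\subset U^-[s]. \]
The other two inclusions follow by symmetry.
\end{proof}

\begin{theor}\label{th:Cox}
Let $i\ne j$ such that $m=m_{ij}<\infty$. Let $\kappa$, $\kappa'$ be the two alternating words of length $m$ in $i,j$. Then $T_\kappa=T_{\kappa'}U(f)$ for an isomorphism $f:M^\kappa\to M^{\kappa'}$.
\end{theor}

\begin{proof}
By Lemma~\ref{le:rec} and symmetry it suffices to show that $M_k[\kappa]=M_k[\kappa']$ for all $k$. Write $\kappa=(i_1,\dots,i_m)$ and continue the sequence alternately. By Eq.~\eqref{eq:rk2}, Prop.~\ref{pr:pos} applies to all alternating words of length $m$.

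\emph{Step 1. If $k\in\{i,j\}$, then $M_k[\kappa]=S(N_l)$, where $l\in\{i,j\}$ and $\beta_k^\kappa=-\beta_l$.}
Let first $k=i_m$. Then $Y_m\subset U^-_{-\gamma_m}=N_{i_2}$, and equality holds by irreducibility. The space $M_k[\kappa]$ consists of the elements $y_{[0]}S(y_{[1]})$, $y\in Y_m$, with the coaction taken at position $m-1$. This coaction depends only on the degree and on $\ad'A$, so it is the coaction of $N_{i_2}$. Hence $M_k[\kappa]=S(N_{i_2})$.

Let now $k=i_{m+1}$. Apply Prop.~\ref{pr:pos} and Eq.~\eqref{eq:rk2} to the tuple $R_{i_1}M$ and the word $(i_2,\dots,i_{m+1})$. One obtains that
\[ M_k[\kappa]\subset U^+[1]_{-\beta_{i_1}}=S(N_{i_1}), \]
and again equality holds. Step~1 applies to $\kappa'$ as well, and $\beta_k^\kappa=\beta_k^{\kappa'}$. This settles the case $k\in\{i,j\}$.

\emph{Step 2. Let $k\notin\{i,j\}$ and $x\in M_k[\kappa]$.}
The coefficient of $\beta_k$ in $\beta_k^\kappa$ is $1$, so this root is positive. Prop.~\ref{pr:pos} for the word $(\kappa,k)$ gives $x\in U^+$. From now on let $[t]$, $Y_t$, and $\gamma_t$ refer to the word $\kappa'$. We show by induction on $t$ that $x\in U^+[t]$.

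Assume that $x\in U^+[t-1]$, and let $y\in Y_t$. By Prop.~\ref{pr:pos} and Eq.~\eqref{eq:rk2}, $y$ lies in the subalgebra generated by $N_i$ and $N_j$. By Step~1 and Eq.~\eqref{eq:antip}, the latter is contained in the subalgebra $H'U^+[\kappa]$. This also contains $x$. Hence
\[ [x,y]\in H'U^+[\kappa]\subset\cV^-U^+ \]
by the last claim of Prop.~\ref{pr:pos}. Now apply Eq.~\eqref{eq:C1} at position $t-1$. Since $U^+[t-1]\subset\cV^-U^+$, the $L$-part lies in $\cV^-U^+$ and the $K$-part in $\cV^-U^+H_{\gamma_t}$. By the second decomposition in Eq.~\eqref{eq:dec}, the $K$-part is zero. Thus $x\in C_p^+[t-1]\subset U^+[t]$, where $p$ is the $t$-th letter of $\kappa'$.

For $t=m$ we get $x\in U^+[\kappa']$. The degree of $x$ is $\beta_k^{\kappa'}$, and hence $x\in M_k[\kappa']$. Irreducibility gives $M_k[\kappa]=M_k[\kappa']$.
\end{proof}

\subsection{Exact Coxeter relations}

The automorphism $U(f)$ will be removed with the help of a retraction, which comes from the action on a Verma module.

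\begin{lemma}\label{le:rho}
Let $\Gamma$ be the group of $\Lambda$-graded algebra automorphisms of $U(M)$ which are the identity on $A$. There is a group homomorphism $\rho:\Gamma\to\Aut M$ such that $\rho(U(f))=f$ for all $f\in\Aut M$.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be the left ideal generated by $A\cap\ker\varepsilon$ and all $U_\mu$ with $\mu\notin\sum_j\ndN_0\beta_j$. It is stable under $\Gamma$. By the triangular decomposition, $\mathfrak l=U^+(AU^-\cap\ker\varepsilon)$. So $U/\mathfrak l\cong U^+$ as graded spaces, and left multiplication by $A$ becomes the adjoint action. Hence $\Gamma$ acts $A$-linearly on $(U/\mathfrak l)_{\beta_j}=M_j$ for all $j$. This action defines $\rho$.
\end{proof}

Choose a representative $M^a$ of each class $a\in\cG(M)$. A \emph{Lusztig isomorphism} $U(M^{r_i(a)})\to U(M^a)$ is a map $T_iU(f)$, where $f:M^{r_i(a)}\to R_iM^a$ is an isomorphism.

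\begin{theor}\label{th:exact}
Let $M$ admit all reflections. There are Lusztig isomorphisms $T_i^a:U(M^{r_i(a)})\to U(M^a)$, where $a\in\cG(M)$ and $i\in I$, such that
\[ \underbrace{T_i^aT_j^{r_i(a)}T_i^{r_jr_i(a)}\cdots}_{m}
 =\underbrace{T_j^aT_i^{r_j(a)}T_j^{r_ir_j(a)}\cdots}_{m} \]
whenever $i\ne j$ and the number $m=m_{ij}$ for $M^a$ is finite.
\end{theor}

\begin{proof}
For each $a$ fix an isomorphism $\Theta_a:U(M^a)\to U(M)$ which is a composition of maps $T_i$ and $U(f)$. By Lemma~\ref{le:aut},
\begin{equation}\label{eq:conj}
 \Theta_a\,U(\Aut M^a)\,\Theta_a^{-1}=U(\Aut M).
\end{equation}
Let $b=r_i(a)$. If $T$ runs through the Lusztig isomorphisms $U(M^b)\to U(M^a)$ for the index $i$, then $\Theta_aT\Theta_b^{-1}$ runs through a coset of $U(\Aut M)$ in $\Gamma$. By Lemma~\ref{le:rho}, exactly one element of this coset lies in $\ker\rho$. Let $T_i^a$ be the corresponding map $T$.

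Let $T'$ and $T''$ be the two sides of a Coxeter relation. By Thm.~\ref{th:Cox} and naturality, they have the same source $U(M^c)$, and $T'=T''U(f)$ for some $f\in\Aut M^c$. Both $\Theta_aT'\Theta_c^{-1}$ and $\Theta_aT''\Theta_c^{-1}$ are products of elements of $\ker\rho$. Hence $\Theta_cU(f)\Theta_c^{-1}\in\ker\rho$. By Eq.~\eqref{eq:conj} this element lies in $U(\Aut M)$, so it is the identity.
\end{proof}

Thus the maps $T_i^a$ define a functor from the braid groupoid of $\cG(M)$ to the category of algebras.

\section{Nichols algebras of diagonal type}\label{sec:diag}

\subsection{The simply connected cover}

We use the notation of \cite{H}. Let $(\alpha_i)$ be the standard basis of $\Lambda$, let $\chi$ be a bicharacter on $\Lambda$ admitting all reflections, and let $q_{ij}=\chi(\alpha_i,\alpha_j)$. Its orbit under the reflections $r_p(\chi)=\sigma_p^*\chi$ is $\cG(\chi)$, the set of objects of the Weyl groupoid $\Wg(\chi)$. The algebra $U(\chi)$ has generators $E_i$, $F_i$ and commuting invertible generators $K_i$, $L_i$. Its relations are the Nichols relations and
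\begin{gather*}
 K_iE_j=q_{ij}E_jK_i,\quad L_iE_j=q_{ji}^{-1}E_jL_i,\quad [E_i,F_j]=\delta_{ij}(K_i-L_i),\\
 K_iF_j=q_{ij}^{-1}F_jK_i,\quad L_iF_j=q_{ji}F_jL_i.
\end{gather*}
For a character $a$ of $\Lambda$ let $a_i=a(\alpha_i)$, and let $\varphi_a$ be the multiplication by $a(\mu)$ in degree $\mu$.

Let $p\in I$, and let $\bar q_{ij}$ be the structure constants of $r_p(\chi)$. For $i\ne p$ put $m=-c_{pi}$ and
\[ \bar\lambda_i=(m)^!_{q_{pp}}\prod_{s=0}^{m-1}(q_{pp}^s\bar q_{pi}\bar q_{ip}-1)\ne0. \]
The map $T_p:U(\chi)\to U(r_p(\chi))$ of \cite[Lemma\,6.6]{H} is given by $K_\mu\mapsto K_{\sigma_p\mu}$, $L_\mu\mapsto L_{\sigma_p\mu}$, and
\[ E_p\mapsto F_pL_p^{-1},\quad F_p\mapsto K_p^{-1}E_p,\quad
 E_i\mapsto E^+_{i,m},\quad F_i\mapsto\bar\lambda_i^{-1}F^+_{i,m}, \]
where $E^+_{i,n}=(\ad E_p)^nE_i$ and $F^+_{i,n}=(\ad'F_p)^nF_i$.

\begin{corol}\label{co:diag}
For all morphisms $w:\chi_w\to\chi$ of $\Wg(\chi)$ and all $p\in I$ there are characters $a(w,p)$ such that the maps
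\[ T_p^w=T_p\varphi_{a(w,p)}:U(r_p(\chi_w))\to U(\chi_w) \]
satisfy the Coxeter relations $T_i^wT_j^{w\sigma_i}\cdots=T_j^wT_i^{w\sigma_j}\cdots$ exactly.
\end{corol}

\begin{proof}
Let $H_0$ and $H_0'$ be the group algebras of the quotients of $\Lambda$ by the left and the right radical of $\chi$, paired by $\chi$. The pairing is non-degenerate by linear independence of characters. Put $K_\mu=\bar\mu\ot\mu\in H$ and $L_\mu=\bar\mu\ot\mu\in H'$. Let $M_j=\fie E_j$, with coaction by $K_{\alpha_j}$ and with $K_\mu\cdot E_j=\chi(\mu,\alpha_j)E_j$.

The elements $a\in\cG(M)$ correspond to the morphisms $w$, and $M^a$ has the degrees $w(\alpha_j)$. Choose bases $E_j$, $F_j$ of the entries of $M^a$ and of their duals with $\eta(E_j,F_j)=-1$. Together with $K_{w(\alpha_j)}^{\pm1}$ and $L_{w(\alpha_j)}^{\pm1}$ they generate a copy of $U(\chi_w)$ in $U(M^a)$. By the formulas in Thm.~\ref{th:Liso}, Lusztig isomorphisms restrict to maps of the form $T_p\varphi_b$. Now apply Thm.~\ref{th:exact}.
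\end{proof}

\subsection{Coxeter relations up to signs}

\begin{defin}
A \emph{normalization} for $\chi$ is a family of maps $\tilde T_p=T_p\varphi_{d(\chi',p)}:U(\chi')\to U(r_p(\chi'))$, where $\chi'\in\cG(\chi)$ and $p\in I$. It is \emph{exact} if the maps $\tilde T_p$ satisfy all relations \eqref{eq:old} with $a=1$.
\end{defin}

Let $\phi_1$ be the automorphism of $U(\chi)$ from \cite[Prop.\,4.9]{H}. It inverts all $K_i$ and $L_i$, and $\phi_1(E_i)=F_iL_i^{-1}$, $\phi_1(F_i)=K_i^{-1}E_i$. One has $\varphi_a\phi_1=\phi_1\varphi_a^{-1}$.

\begin{lemma}\label{le:phi}
One has $T_p\phi_1=\phi_1T_p\varphi_b$, where $b=b(\chi,p)$ is given by $b_p=1$ and
\[ b_i=\bar q_{ip}^{\,m}\,q_{pp}^{m(m-1)/2}\,\bar\lambda_i^{-1},\qquad i\ne p,\quad m=-c_{pi}. \]
\end{lemma}

\begin{proof}
Both sides agree on all $K_i$, $L_i$, and both send $E_p$ to $K_p^{-1}E_pL_p$. Let $i\ne p$. In $U(r_p(\chi))$,
\begin{align*}
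 E^+_{i,n+1}&=E_pE^+_{i,n}-\bar q_{pi}q_{pp}^nE^+_{i,n}E_p,\\
 F^+_{i,n+1}&=F_pF^+_{i,n}-\bar q_{ip}q_{pp}^nF^+_{i,n}F_p.
\end{align*}
Induction on $n$ gives $\phi_1(E^+_{i,n})=\bar q_{ip}^{\,-n}q_{pp}^{-n(n-1)/2}F^+_{i,n}L_i^{-1}L_p^{-n}$. On the other hand, $T_p\phi_1(E_i)=\bar\lambda_i^{-1}F^+_{i,m}L_i^{-1}L_p^{-m}$. So both sides agree on $E_i$. Their values on any $F_j$ are proportional by \cite[Lemma\,4.26]{H}, and hence equal because $[E_j,F_j]=K_j-L_j$.
\end{proof}

The next theorem extends to all bicharacters the reduction to signs which appears for Lie superalgebras in \cite{FTWY}.

\begin{theor}\label{th:signs}
Consider a normalization with $d(\chi',p)^2=b(\chi',p)$ for all $\chi'\in\cG(\chi)$, $p\in I$. Then the maps $\tilde T_p$ satisfy all relations \eqref{eq:old} with characters $a:\Lambda\to\{1,-1\}$.
\end{theor}

\begin{proof}
By Lemma~\ref{le:phi}, $T_p\varphi_d\phi_1=\phi_1T_p\varphi_{b/d}=\phi_1T_p\varphi_d$. Thus both products in Eq.~\eqref{eq:old} commute with $\phi_1$. Then so does $\varphi_a$, which means that $a=a^{-1}$.
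\end{proof}

\subsection{Two obstructions in type $D_4$}

Let $\Lambda\subset\ndZ^4$ be the lattice of vectors with even coordinate sum, with the standard scalar product and the basis
\[ \alpha_1=\ep_1-\ep_2,\quad\alpha_2=\ep_2-\ep_3,\quad\alpha_3=\ep_3-\ep_4,\quad\alpha_4=\ep_3+\ep_4. \]
Let $W$ be the Weyl group, and let $B$ be the Artin group with generators $s_1,\dots,s_4$. It acts on $\Lambda$ through $W$. For $q\in\fie^\times\setminus\{1\}$, a bicharacter has \emph{Cartan type $D_4$ with parameter $q$} if $q_{ii}=q$ and $q_{ij}q_{ji}=q^{(\alpha_i,\alpha_j)}$ for all $i,j$. Then $\cG(\chi)$ is the $W$-orbit of $\chi$. An exact normalization yields isomorphisms $\tilde T_g:U(\chi')\to U(g^*\chi')$, $g\in B$, with $\tilde T_{gh}=\tilde T_g\tilde T_h$.

\begin{propo}\label{pr:square}
Let $\chi$ have Cartan type $D_4$ with parameter $q$. If $\chi$ admits an exact normalization, then $q$ is a square in $\fie$.
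\end{propo}

\begin{proof}
The positive lift $g\in B$ of the longest element $-\id$ is central, and it fixes $\chi$. By \cite[Cor.\,6.21]{H}, $\tilde T_g=\phi_1\varphi_c$ for some $c$. This map commutes with $\tilde T_{s_2^2}$, which has the form $T_2T_2\varphi_u$. The latter preserves degrees, so it commutes with $\varphi_c$, and hence with $\phi_1$. By Lemma~\ref{le:phi}, $T_2T_2\phi_1=\phi_1T_2T_2\varphi_t$, where
\[ t_1=b(\chi,2)_1\,b(r_2(\chi),2)_1=\frac{\bar q_{12}\,q_{12}}{(q^{-1}-1)^2}=\frac{q^{-1}}{(q^{-1}-1)^2}. \]
Therefore $T_2T_2\varphi_u$ commutes with $\phi_1$ only if $t=u^2$. This implies the claim.
\end{proof}

The second obstruction persists over algebraically closed fields.

\begin{propo}\label{pr:D4}
Assume that $\operatorname{char}\fie\ne2$. Let $\iota,v\in\fie^\times$ with $\iota^2=-1$, $v^2\ne1$, and define
\[ \chi_0(\mu,\nu)=v^{(\mu,\nu)},\qquad
 \omega(\mu,\nu)=\iota^{\sum_{r<s}(\mu_r\nu_s-\mu_s\nu_r)}. \]
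Then $\chi=\chi_0\omega$ has Cartan type $D_4$ and admits no exact normalization.
\end{propo}

\begin{proof}
Since $\omega$ is alternating, $\chi$ has Cartan type $D_4$ with parameter $v^2$. Assume that $(\tilde T_p)$ is an exact normalization. After extending $\fie$, there is $d\in\fie$ with $d^2(v^{-1}-v)=1$.

\emph{Step 1. An exact normalization for $\chi_0$.}
This is Lusztig's normalization. We include the check, since $\fie$ and $v$ are arbitrary. The bicharacter $\chi_0$ is $W$-invariant. Put $[x,y]_v=xy-v^{-1}yx$. Rescale $T_p$ to $T_p^0$ such that $T_p^0(E_p)=F_pL_p^{-1}$, $T_p^0(E_i)=d[E_p,E_i]_v$ if $i$ is adjacent to $p$, and $T_p^0(E_i)=E_i$ otherwise. By Eq.~\eqref{eq:old}, it suffices to verify the Coxeter relations on the generators $E_k$. If $i,j$ are adjacent, then
\[ T_i^0T_j^0(E_i)=d^2\big[[E_i,E_j]_v,F_i\big]L_i^{-1}=d^2(v^{-1}-v)E_j=E_j. \]
It follows that $T_i^0T_j^0(F_i)=F_j$, and that the relation for $i,j$ holds on $E_i$ and $E_j$. If $k\ne j$ is adjacent to $i$, then the two sides give $d^2[E_j,[E_i,E_k]_v]_v$ and $d^2[[E_j,E_i]_v,E_k]_v$. These agree since $E_jE_k=E_kE_j$. If $i,j$ are not adjacent and $k$ is adjacent to both, then the two sides give $d^2[E_j,[E_i,E_k]_v]_v$ and $d^2[E_i,[E_j,E_k]_v]_v$. These agree since $E_iE_j=E_jE_i$. The remaining cases are immediate.

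\emph{Step 2. Reduction to quantum tori.}
For $\omega'$ in the $W$-orbit of $\omega$ let $\QT_{\omega'}$ be the algebra with invertible generators $t_i$ of degree $\alpha_i$ and relations $t_it_j=\omega'(\alpha_i,\alpha_j)t_jt_i$. Its homogeneous components are one-dimensional. Define an algebra map $\jmath:U(\chi_0\omega')\to U(\chi_0)\ot\QT_{\omega'}\ot\QT_{\omega'}^{\mathrm{op}}$ by
\begin{align*}
 E_i&\mapsto E_i\ot t_i\ot1,& K_i&\mapsto K_i\ot t_i\ot t_i^{-1},\\
 F_i&\mapsto F_i\ot1\ot t_i^{-1},& L_i&\mapsto L_i\ot t_i\ot t_i^{-1}.
\end{align*}
This is the usual cocycle twist, compare \cite{HPR}. It respects the Nichols relations by \cite[Prop.\,3.9]{AS}, and the other relations by inspection.

Let $\theta:\QT_{\omega'}\to\QT_{\sigma_p^*\omega'}$ be an algebra isomorphism sending degree $\mu$ to degree $\sigma_p\mu$. Such maps exist, and they can be rescaled arbitrarily on the $t_i$. The maps $\jmath\tilde T_p$ and $(T_p^0\ot\theta\ot\theta)\jmath$ agree on $K_i$, $L_i$, and their values on $E_i$ and on $F_i$ are proportional. Choose $\theta=\theta_p$ such that they agree on all $E_i$. Then they agree on all $F_i$ as well, so
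\[ \jmath\,\tilde T_p=(T_p^0\ot\theta_p\ot\theta_p)\,\jmath . \]
Evaluate the Coxeter relations on the generators $E_k$. Since both $(\tilde T_p)$ and $(T_p^0)$ are exact, the maps $\theta_p$ satisfy the braid relations. Thus $B$ acts on the family of algebras $\QT_{\omega'}$.

\emph{Step 3. Three elements of $B$.}
Changing the signs of the coordinates in a set $J$ multiplies $\omega(\mu,\nu)$ by $(-1)^{\mu_J\nu_{J^c}+\mu_{J^c}\nu_J}$, where $\mu_J=\sum_{r\in J}\mu_r$. This factor is $1$ on $\Lambda$. The diagonal matrices in $W$ form a normal subgroup, so they fix every $\omega'$. Hence their preimages in $B$ act on each $\QT_{\omega'}$. Following Gorin and Lin \cite{GL}, consider
\[ X=s_3s_4^{-1},\qquad Y=s_2Xs_2^{-1},\qquad Z=s_3Ys_3^{-1}. \]
Their images in $W$ are $\diag(1,1,-1,-1)$, $\diag(1,-1,1,-1)$, and $\diag(1,-1,-1,1)$. The braid relations give
\[ Z=s_2s_3\,s_2s_4^{-1}s_2^{-1}\,s_3^{-1}=s_2s_3\,s_4^{-1}s_2^{-1}s_4\,s_3^{-1}=YX^{-1}. \]

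The element $s_3^2$ acts on $\QT_{\omega'}$ by a character $u$ of $\Lambda$. It commutes with $X$, so $u$ is $X$-invariant. Evaluating at $\ep_1+\ep_4$ gives $u(2\ep_4)=1$. The element $g=s_2s_3s_4s_2$ has image $\diag(1,-1,1,-1)$ and satisfies $gs_3g^{-1}=s_4$. So $s_4^2$ acts by $u\circ g$, and $X^2=s_3^2s_4^{-2}$ acts in degree $\mu$ by
\[ u(\mu-g\mu)=u(2\mu_2\ep_2+2\mu_4\ep_4)=u(2\ep_2)^{\mu_2}. \]
This holds for all $\omega'$. Conjugating by $s_2$ and $s_3$, we conclude that on $\QT_\omega$ the elements $X^2$, $Y^2$, $Z^2$ act trivially in the degrees $\mu$ with $\mu_2=0$, $\mu_3=0$, $\mu_4=0$, respectively.

\emph{Step 4. The contradiction.}
Let $t\in\QT_\omega$ be non-zero of degree $\ep_1+\ep_2$, and let $t'=Zt$. Then $t'$ has degree $\ep_1-\ep_2$, and $Zt'=t$. Since $X$ fixes both degrees, $Xt=ct$ and $Xt'=c't'$ for some scalars $c,c'$. From $Y=ZX$ we get $t=Y^2t=cc't$. Thus $X$ fixes $tt'$, which spans the component of degree $2\ep_1$.

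Now let $z$ be non-zero of degree $\ep_1+\ep_3$, and let $z'=Xz$. Then $z'$ has degree $\ep_1-\ep_3$, and $Xz'=z$. The element $zz'$ also has degree $2\ep_1$, but
\[ X(zz')=z'z=\omega(\ep_1-\ep_3,\ep_1+\ep_3)\,zz'=-zz'. \]
This is a contradiction.
\end{proof}

Over $\mathbb C$, Prop.~\ref{pr:D4} covers multiparameter quantum groups with generic $v$, as well as finite-dimensional Nichols algebras when $v$ is a root of unity. It shows that neither the cover in Cor.~\ref{co:diag} nor the signs in Thm.~\ref{th:signs} can be omitted.

\begin{theor}\label{th:field}
The following are equivalent for a field $\fie$.
\begin{enumerate}
\item Every bicharacter over $\fie$ admitting all reflections has an exact normalization.
\item Every bicharacter over $\fie$ of Cartan type $D_4$ has an exact normalization.
\item The field $\fie$ is perfect of characteristic $2$.
\end{enumerate}
\end{theor}

\begin{proof}
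Clearly (1) implies (2). Assume (2). Every $q\in\fie^\times\setminus\{1\}$ is the parameter of a bicharacter of Cartan type $D_4$. By Prop.~\ref{pr:square}, all elements of $\fie$ are squares. If $\operatorname{char}\fie\ne2$, then Prop.~\ref{pr:D4} with $v=\iota$ contradicts (2). Thus (3) holds. Finally, assume (3). Then the square roots required in Thm.~\ref{th:signs} exist and all signs equal $1$. This gives (1).
\end{proof}

\end{document}
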